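\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dto}{\xrightarrow{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title[Detection thresholds for the nearest neighbor test]{A Short Proof of the
Detection Thresholds for the Nearest Neighbor Two-Sample Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

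\begin{document}

\begin{abstract}
Bhattacharya determined the detection thresholds of the two-sample test based on
the $K$-nearest neighbor graph, which change form above dimension $8$. We give a
short proof of this theorem, including the limiting power at the thresholds. The
main point is that the sum of the vectors from a location to its $K$ nearest
neighbors is a gradient. After one integration by parts, only the leading order
of the nearest neighbor distances is needed. The proof also shows that the
constants in the original statement must be corrected. One is too large by a
factor of $2$, and the other lacks a boundary integral, which can reverse its
sign. The exponents are unchanged.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that two independent samples are drawn from unknown densities $f$ and $g$
on $\R^d$, and that we wish to test
\[
H_0: f=g\quad\text{versus}\quad H_1: f\neq g.
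\]
Friedman and Rafsky \cite{FR} proposed building a geometric graph on the pooled
data and rejecting $H_0$ when few edges join the two samples. For the $K$-nearest
neighbor ($K$-NN) graph, Schilling \cite{Sch} and Henze \cite{Hen} established
consistency and asymptotic normality under the null.

Bhattacharya showed that this test has no power at the parametric scale
$N^{-1/2}$ \cite{B19}, and then found the scales at which it does have power
\cite[Theorem 4.2]{B20}. The latter theorem is the subject of this paper. Huang
and Sen \cite{HS} obtained an analogue for a multi-sample statistic, and Kanekar
\cite{Kan} obtained one for growing $K$. A recent preprint of Chen \cite{Chen}
treats the role of the dimension in nearest neighbor tests against location and
scale alternatives; its full text was not available to us.

\subsection{The Poissonized $K$-NN test}

The integers $d,K\ge1$ are fixed. Let $N=N_1+N_2\to\infty$, with
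\[
p_N:=N_1/N\to p\in(0,1),\qquad q_N:=N_2/N\to q:=1-p.
\]
As in \cite{B20}, the two samples are independent Poisson processes with
intensities $N_1f$ and $N_2g$. Their union $\cZ$ is a Poisson process with
intensity $N\phi_N$, where $\phi_N=p_Nf+q_Ng$, and it has
$L\sim\mathrm{Pois}(N)$ points. Given $\cZ$, the points $z$ belong to the first
sample independently, with probabilities $\pi_N(z)=p_Nf(z)/\phi_N(z)$.

The $K$-NN graph has a directed edge from each point of $\cZ$ to each of the $K$
other points closest to it (to all other points if $L\le K$). Let $E$ be its edge
set, and let $T$ be the number of edges going from the first sample to the second.
The test rejects $H_0$ when
\begin{equation}\label{test}
N^{-1/2}\{T-\E_{H_0}T\}\le\sigma_Kz_\alpha .
\end{equation}
Here $z_\alpha=\Phi^{-1}(\alpha)$ is the standard normal quantile, and
$\sigma_K^2$ is the limiting null variance, given in \eqref{sigma}.

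\subsection{Summary of results}

We prove every case of \cite[Theorem 4.2]{B20}, for all $d$ and $K$ and all
compact convex supports (Theorem \ref{main}). With its constants as printed that
theorem is false, as Section \ref{examples} shows, so we prove it with the correct
constants. Section \ref{compare} compares the statements and their hypotheses. The
argument is shorter than the original for three reasons.

\begin{enumerate}
\item[1.] In \cite{B20} the mean of $T$ is differentiated three times in the
parameter, and the gradient, Hessian and remainder are analyzed separately. We use
an exact formula instead. It splits the change in the mean into a $\chi^2$-type
distance and a linear \emph{drift} term (Lemma \ref{exact}).

\item[2.] Edges have length of order $N^{-1/d}$, but the drift has order
$N^{-2/d}$. This cancellation is the main difficulty, and \cite{B20} handles it by
second-order expansions of ball masses and edge probabilities. We obtain it from
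the divergence theorem (Lemma \ref{drift}). No ball mass or edge probability is
expanded beyond its leading term.

\item[3.] In \cite{B20} asymptotic normality comes from a central limit theorem
for stabilizing graphs under general alternatives, which rests on \cite{Pen}. We
neither need nor reprove that result. Under local alternatives, the Poincar\'e
inequality shows that $\E(T\mid\cZ)$ fluctuates like a multiple of $L$.
\end{enumerate}

Several ingredients are borrowed. Conditioning on $\cZ$ and applying a dependency
graph bound to the labels is taken from \cite{B20}. The cone argument goes back to
Stone \cite{Sto}. The function whose gradient we use is $K$ times the squared
distance to the empirical measure of Chazal, Cohen-Steiner and M\'erigot
\cite{CCM}, and its gradient is well known in that setting. Expansions of order
$N^{-2/d}$ for the bias of nearest neighbor averages were obtained away from the
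boundary by Abadie and Imbens \cite{AI} and by Viel, Truquet and Yamane
\cite{VTY}. The closest result to Lemma \ref{drift} is due to Azadkia, Chen and
Han \cite[Theorem 3.2]{ACH}. They found the same interior and boundary terms in
the bias of a graph-based correlation coefficient, for $K=1$ and supports with
$C^2$ boundary. We do not use these expansions.

\subsection{Organization}

Section \ref{sec:clt} states the central limit theorem. Section \ref{sec:power}
states the main theorem and gives two examples. The proofs are in Appendices
\ref{app:clt} and \ref{app:main}. Appendix \ref{app:vanish}, which is not needed
for the main theorem, extends it to densities that are not bounded below.
Throughout, $c$ and $C$ are positive constants that do not depend on $N$, and
$V_d$ is the volume of the unit ball $B(0,1)$.

\section{Distribution under local alternatives}\label{sec:clt}

Let $\cP_1$ be a Poisson process of unit intensity on $\R^d$. In the $K$-NN graph
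of $\cP_1\cup\{0\}$, let $\Delta_0^\downarrow$ be the in-degree of $0$, and let
$\Delta_0^+$ be the number of points joined to $0$ in both directions. Put
\begin{equation}\label{sigma}
\begin{split}
\kappa^2&=pq\bigl\{(p-q)^2K^2+p^2\Var\Delta_0^\downarrow+pq(K+\E\Delta_0^+)\bigr\},\\
\sigma_K^2&=\kappa^2+p^2q^2K^2 .
\end{split}
\end{equation}

\begin{thm}\label{clt}
Let $f$ be an almost everywhere continuous density, and let $g=g_N$ be densities
with $|g_N-f|\le\eta_Nf$ for some numbers $\eta_N\to0$. Then
$N^{-1/2}(T-\E T)\dto N(0,\sigma_K^2)$.
\end{thm}

In particular, the test \eqref{test} has asymptotic level $\alpha$.

\section{Local power of the $K$-NN test}\label{sec:power}

\subsection{The detection thresholds}

Let $\{f(\cdot|\theta)\}_{\theta\in\Theta}$ be a family of densities, where
$\Theta\subseteq\R^m$ is convex. Fix $\theta_1\in\Theta$ and consider
\[
f=f(\cdot|\theta_1),\qquad g=f(\cdot|\theta_1+\eps_N),\qquad \eps_N\to0.
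\]
All the densities vanish outside a compact convex set $S$ with nonempty interior.
Let $C_b^2$ be the class of continuous functions on $S$ that have bounded
continuous first and second derivatives in its interior. By convexity, these
functions and their gradients are Lipschitz up to the boundary. The gradient
$\nabla$, the Hessian $\mathrm H$ and the Laplacian $\Delta$ act on $x$ unless a
subscript says otherwise.

\begin{assumption}\label{ass}
The family satisfies the following conditions.
\begin{enumerate}
\item[(a)] $\nabla_\theta f(x|\theta_1)=s(x)f(x)$, where $f$ and the coordinates
of the score $s$ belong to $C_b^2$, and $I=\int_Sss^\top f$ is positive definite.
\item[(b)] On a fixed neighborhood of $\theta_1$, the functions $f(x|\cdot)$,
$x\in S$, are twice continuously differentiable, with
$\|\mathrm H_\theta f(x|\theta)\|\le Cf(x)$.
\item[(c)] $\inf_Sf>0$.
\end{enumerate}
\end{assumption}

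Write $\Psi(t)=\P(\mathrm{Pois}(t)<K)$ and
\[
C_{K,2}=\int_{\R^d}\|z\|^2\,\Psi(V_d\|z\|^d)\dd z
=V_d^{-2/d}\sum_{j=1}^K\frac{\Gamma(j+2/d)}{\Gamma(j)} .
\]
Integrals over $\partial S$ are with respect to surface measure (counting measure
if $d=1$), and $\nu$ is the outward unit normal. For $v\in C_b^2$ define
\begin{equation}\label{A}
A(v)=\frac{C_{K,2}}{2d}\int_S(f\Delta v+2\nabla f\cdot\nabla v)\,f^{-2/d}
-\frac{(2^{2/d}-1)C_{K,2}}{2}\int_{\partial S}f^{1-2/d}\,\partial_\nu v .
\end{equation}
Finally, for $h\in\R^m$ let
\begin{equation}\label{ab}
a(h)=-\frac{p^2q}{\sigma_K}\,A(h^\top s),\qquad
b(h)=\frac{p^2q^2K}{\sigma_K}\,h^\top Ih .
\end{equation}

\begin{thm}\label{main}
Under Assumption \ref{ass}, the power $\beta_N$ of the test \eqref{test} behaves
as follows.
\begin{enumerate}
\item[(a)] Let $d\le8$.
\begin{itemize}
\item[--] If $N^{1/4}\|\eps_N\|\to0$, then $\beta_N\to\alpha$.
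\item[--] If $N^{1/4}\eps_N\to h$, then $\beta_N\to\Phi(z_\alpha+b(h))$ for
$d\le7$, and $\beta_N\to\Phi(z_\alpha+a(h)+b(h))$ for $d=8$.
\item[--] If $N^{1/4}\|\eps_N\|\to\infty$, then $\beta_N\to1$.
\end{itemize}
\item[(b)] Let $d\ge9$.
\begin{itemize}
\item[--] If $N^{1/2-2/d}\|\eps_N\|\to0$, then $\beta_N\to\alpha$.
\item[--] If $N^{1/2-2/d}\eps_N\to h$, then $\beta_N\to\Phi(z_\alpha+a(h))$.
\item[--] If $N^{1/2-2/d}\|\eps_N\|\to\infty$ and $N^{2/d}\|\eps_N\|\to0$, then
$\beta_N\to0$ when $a(\eps_N)/\|\eps_N\|$ has a negative limit, and $\beta_N\to1$
when it has a positive limit.
\item[--] If $N^{2/d}\eps_N\to h$, then $\beta_N\to0$ when $a(h)+b(h)<0$, and
$\beta_N\to1$ when $a(h)+b(h)>0$.
\item[--] If $N^{2/d}\|\eps_N\|\to\infty$, then $\beta_N\to1$.
\end{itemize}
\end{enumerate}
\end{thm}

\subsection{Comparison with the original statement}\label{compare}

\begin{enumerate}
\item[(a)] \emph{Hypotheses.} In \cite{B20} three derivatives are assumed wherever
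we assume two. The proofs there take these derivatives, and negative powers of
$f$, to be bounded uniformly on $S$ (see \cite[Appendix B]{B20}). Those conditions
imply Assumption \ref{ass}. Smoothness in the interior alone would not be enough
to state the theorem: for $f(x|\theta)=1+\theta(\sqrt{x_1}-2/3)$ on $[0,1]^d$ and
$\theta_1=0$, the integral defining the linear coefficient diverges.

\item[(b)] \emph{The linear coefficient.} For $v=h^\top s$ we have
\[
h^\top\nabla_\theta\frac{\Delta f(\cdot|\theta)}{f(\cdot|\theta)}\bigg|_{\theta_1}
=\frac{\Delta(vf)-v\Delta f}{f}=\frac{f\Delta v+2\nabla f\cdot\nabla v}{f}.
\]
Thus $a_{K,\theta_1}(h)$ in \cite{B20} is our $a(h)$ without the boundary integral
in \eqref{A}. That integral is lost in \cite{B20} because expansions that hold at
each interior point are used as if they held uniformly on $S$.

\item[(c)] \emph{The quadratic coefficient.} The constant $b_{K,\theta_1}(h)$ in
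\cite{B20} equals $2b(h)$. The Hessian computed there agrees with our result, but
the factor $\frac12$ in Taylor's formula is then dropped.

\item[(d)] \emph{The variance.} Our $\sigma_K^2$ is the same sum of two variances
as in \cite{B20}. The simplified expression printed there omits the term
$p^2q^2\E\Delta_0^+$.
\end{enumerate}

The hypotheses of \cite{B20} also require that $f$ integrate to zero over
$\partial S$. This is used there to say that no observation falls on $\partial S$,
which is automatic, and the truncated normal examples of \cite{B20} are positive
on $\partial S$. Densities that do vanish on $\partial S$, and have a smooth
score, are covered by the following extension. For them the boundary integral is
zero.

\begin{ppn}\label{vanish}
Theorem \ref{main} remains true without Assumption \ref{ass}(c), with the
integrands in \eqref{A} taken to be zero where $f=0$.
\end{ppn}

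\subsection{Examples}\label{examples}

By the divergence theorem, \eqref{A} can be rewritten as
\begin{equation}\label{Avol}
A(v)=\frac{C_{K,2}}2\int_S\Bigl\{\bigl(1+\tfrac1d-2^{2/d}\bigr)f\Delta v
+\bigl(1-2^{2/d}(1-\tfrac2d)\bigr)\nabla f\cdot\nabla v\Bigr\}f^{-2/d}.
\end{equation}
Since $e^{1/d}<2^{2/d}<e^{2/d}$, the first coefficient in the braces is negative
and the second is positive.

\subsubsection{Example: A perturbed uniform density}
Let $f(x|\theta)=1+\theta(x_1^2-1/3)$ on $[0,1]^d$ for $|\theta|<1$, and take
$\theta_1=0$. Then $f=1$ and $\Delta s=2$, so \eqref{Avol} gives $a(1)>0$. For
$d\ge9$ and $\eps_N=N^{-1/4}$, the power therefore tends to $1$. On the other
hand, the first integral in \eqref{A} equals $2$, so $a_{K,\theta_1}(1)<0$, and
the statement printed in \cite{B20} gives limiting power $0$. Hence the boundary
term cannot be omitted.

\subsubsection{Example: Spherical normal}
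Let $f(x|\theta)$ be proportional to $\exp(-\|x\|^2/2\theta^2)$ on $S$, for
$\theta>0$. The score is $\|x\|^2/\theta_1^3$ plus a constant, so $\Delta s>0$ and
$\nabla f\cdot\nabla s\le0$. By \eqref{Avol}, $a(h)$ has the sign of $h$ for every
$S$. For $d\ge9$, an increase in scale is therefore detected at the rate
$N^{-1/2+2/d}$, and a decrease only at the rate $N^{-2/d}$. This confirms the
conclusion of \cite{B20} that both thresholds occur.

\appendix

\section{Proof of Theorem \ref{clt}}\label{app:clt}

\subsection{Preliminaries}

We use three standard results. For a Poisson process $\cZ$ with intensity function
$\lambda$, the \emph{Mecke formula} and the \emph{Poincar\'e inequality}
\cite[Theorems 4.1 and 18.7]{LP} state that
\begin{align*}
\E\sum_{z\in\cZ}F(z,\cZ\setminus\{z\})&=\int\E F(x,\cZ)\,\lambda(x)\dd x,\\
\Var G(\cZ)&\le\int\E\{G(\cZ\cup\{x\})-G(\cZ)\}^2\lambda(x)\dd x,
\end{align*}
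for nonnegative or integrable $F$ and square integrable $G$. Next, let $W$ be a
sum of $n$ centered variables, each bounded by $1$, that have a dependency graph
of maximum degree at most $D$. (This means that two disjoint sets of summands with
no edge between them are independent.) By \cite[Theorem 2.7]{CS},
\begin{equation}\label{stein}
\sup_t\bigl|\P\bigl(W\le t\sqrt{\Var W}\bigr)-\Phi(t)\bigr|\le C_D\,n\,(\Var W)^{-3/2}.
\end{equation}

We also need the usual cone argument; ties between distances have probability
zero. Cover $\R^d\setminus\{0\}$ by open cones $\cC_1,\dots,\cC_\gamma$, in each of
which any two vectors make an angle less than $\pi/3$. If $y,y'\in x+\cC_i$ and
$\|y'-x\|<\|y-x\|$, then $\|y'-y\|<\|y-x\|$. So only the $K$ points of $x+\cC_i$
closest to $x$ can be joined to $x$, in either direction. This has two
consequences.
\begin{enumerate}
\item[(G1)] All in-degrees are at most $\gamma K$. Inserting a point changes a
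bounded number of edges, since all new edges meet the new point and each deleted
edge is replaced by an edge into it.
\item[(G2)] If each $x+\cC_i$ contains $K$ points within distance $R$ of $x$, then
the edges at $x$ are determined by the points in $B(x,2R)$.
\end{enumerate}

\subsection{Completing the proof}

Note that $\pi_N\to p$ uniformly on $\{f>0\}$. Write
$N^{-1/2}(T-\E T)=W_1+W_2$, where
\[
W_1=N^{-1/2}\{T-\E(T\mid\cZ)\},\qquad W_2=N^{-1/2}\{\E(T\mid\cZ)-\E T\}.
\]

\emph{The conditional mean.} We have
\[
\E(T\mid\cZ)=pq|E|+\sum_{(x,y)\in E}\{\pi_N(x)(1-\pi_N(y))-pq\}.
\]
The summands tend to zero uniformly. By (G1) and the Poincar\'e inequality, their
sum has variance $o(N)$. Also $\bigl||E|-KL\bigr|\le K^2\mathbf 1\{L\le K\}$.
Hence
\[
W_2=pqK\,\frac{L-N}{\sqrt N}+o_P(1)\dto N(0,p^2q^2K^2).
\]

\emph{The conditional variance.} Given $\cZ$, the statistic $T$ is a sum of at
most $KL$ edge indicators. Joining two of them when the edges share a vertex gives
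a dependency graph, whose degree is bounded by (G1). So $\Var(T\mid\cZ)$ is a sum
of $O(L)$ covariances, each given by one of finitely many polynomials in the label
probabilities. Replacing $\pi_N$ by $p$ therefore changes it by $o(1)L$.

After this replacement, write the indicator that $z$ lies in the first sample as
$p+\xi_z$. Let $d_z^\uparrow$, $d_z^\downarrow$ and $d_z^+$ be the out-degree, the
in-degree and the number of mutual neighbors of $z$. Then
\[
T=pq|E|+\sum_{z\in\cZ}(qd_z^\uparrow-pd_z^\downarrow)\xi_z-\sum_{(x,y)\in E}\xi_x\xi_y .
\]
Distinct monomials here are uncorrelated, so the conditional variance becomes
\[
U=\sum_{z\in\cZ}\bigl\{pq(qd_z^\uparrow-pd_z^\downarrow)^2+p^2q^2(d_z^\uparrow+d_z^+)\bigr\}.
\]
By (G1) and the Poincar\'e inequality, $\Var U=O(N)$.

To find $\E U$, let $x$ be a continuity point of $f$ with $f(x)>0$. The intensity
of $(Nf(x))^{1/d}(\cZ-x)$ tends to $1$ uniformly on each ball, so on each ball
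this process converges to $\cP_1$ in total variation. By (G2), the three degrees
of $x$ in $\cZ\cup\{x\}$ converge jointly in law to
$(K,\Delta_0^\downarrow,\Delta_0^+)$. By the Mecke formula,
$\E\Delta_0^\downarrow=\int\Psi(V_d\|z\|^d)\dd z=K$. The Mecke formula and
dominated convergence now give $\E U/N\to\kappa^2$. Hence
$\Var(W_1\mid\cZ)\to\kappa^2>0$ in probability.

\emph{Conclusion.} Apply \eqref{stein} conditionally on $\cZ$. Its right side is
$O_P(N^{-1/2})$, so $\E(e^{itW_1}\mid\cZ)\to e^{-\kappa^2t^2/2}$ in probability.
Therefore
\[
\E e^{it(W_1+W_2)}=\E\bigl[e^{itW_2}\,\E(e^{itW_1}\mid\cZ)\bigr]\to e^{-\sigma_K^2t^2/2},
\]
which proves the theorem. \qed

\section{Proof of Theorem \ref{main}}\label{app:main}

Put $\ell_N=g/f-1$. By Assumption \ref{ass}(a),(b) and Taylor's theorem,
\begin{equation}\label{taylor}
\ell_N=\eps_N^\top s+\frac{\eps_N^\top\mathrm H_\theta f(\cdot|\theta_1)\,\eps_N}{2f}
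+\|\eps_N\|^2r_N,
\end{equation}
where the functions $r_N$ are uniformly bounded and tend to zero pointwise. In
particular $\ell_N=O(\|\eps_N\|)$ uniformly. So $\phi_N/f\to1$ uniformly, and
Theorem \ref{clt} applies. It remains to find the mean of $T$.

\subsection{An exact formula for the mean}

For a location $x\in S$, let $\cN(x)$ be the set of the $\min(K,L)$ points of
$\cZ$ closest to $x$. Let $K_N=\E\min(K,L)$, so that $K_N\to K$. Define the
\emph{drift} of a function $v$ by
\begin{equation}\label{D}
D_N(v)=\int_Sf(x)\,\E\sum_{y\in\cN(x)}\{v(y)-v(x)\}\dd x .
\end{equation}
It is linear in $v$ and vanishes on constants.

\begin{lem}\label{exact}
We have
\[
\frac{\E T-\E_{H_0}T}{Np_Nq_N}=D_N(g/\phi_N)-p_Nq_NK_N\int_S\frac{(g-f)^2}{\phi_N}.
\]
\end{lem}

\begin{proof}
The Mecke formula, applied to $\sum_{(x,y)\in E}\pi_N(x)(1-\pi_N(y))$, gives
\[
\frac{\E T}{Np_Nq_N}=\int_Sf(x)\,\E\sum_{y\in\cN(x)}\frac{g(y)}{\phi_N(y)}\dd x
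=D_N(g/\phi_N)+K_N\int_S\frac{fg}{\phi_N}.
\]
Under $H_0$ this equals $K_N$. Writing $f=\phi_N-q_N(g-f)$ and
$g=\phi_N+p_N(g-f)$, and using $\int(g-f)=0$, we get
$\int fg/\phi_N=1-p_Nq_N\int(g-f)^2/\phi_N$.
\end{proof}

\subsection{Limit of the drift}

We use two standard facts about a compact convex set $S$ with nonempty interior.
The divergence theorem holds on $S$ for Lipschitz vector fields
\cite[Section 4.3]{EG}. Almost every $x\in\partial S$ has a unique supporting
hyperplane \cite[Section 2.2]{Schn}, and then the sets $t(S-x)$ increase, as
$t\to\infty$, to the half-space $\{z:z\cdot\nu(x)<0\}$ up to a null set.

\begin{lem}\label{drift}
For every $v\in C_b^2$, we have $N^{2/d}D_N(v)\to A(v)$.
\end{lem}

\begin{proof}
\emph{Step 1: Integration by parts.} Let
\[
Q(x)=\sum_{y\in\cN(x)}\|y-x\|^2,\qquad
M(x)=\sum_{y\in\cN(x)}\{v(y)-v(x)-\nabla v(x)\cdot(y-x)\}.
\]
For fixed $\cZ$, the value $Q(x)$ is the minimum of $\sum_{y\in Y}\|y-x\|^2$ over
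the subsets $Y\subseteq\cZ$ of size $\min(K,L)$. So $Q$ is Lipschitz on $S$. Off
finitely many hyperplanes $\cN(x)$ is locally constant, and there
\[
\sum_{y\in\cN(x)}(y-x)=-\tfrac12\nabla Q(x).
\]
Thus the sum in \eqref{D} equals $M-\frac12\nabla v\cdot\nabla Q$ almost
everywhere. Applying the divergence theorem to $Qf\nabla v$ and taking
expectations, we obtain
\begin{equation}\label{parts}
D_N(v)=\int_Sf\,\E M+\frac12\int_S\dv(f\nabla v)\,\E Q
-\frac12\int_{\partial S}f\,\partial_\nu v\,\E Q .
\end{equation}
Each term is now quadratic in the distances to the neighbors, so only its leading
order is needed.

\emph{Step 2: Leading order.} Let $\delta=N^{-1/d}$. By the Mecke formula, the
points $(y-x)/\delta$, $y\in\cN(x)$, have intensity
\[
k_{N,x}(z)=\phi_N(x+\delta z)\,
\Psi\Bigl(\int_{\|u\|\le\|z\|}\phi_N(x+\delta u)\dd u\Bigr).
\]
This vanishes unless $\delta\|z\|\le\diam S$. For $x\in S$ and $\rho\le\diam S$,
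the set $S\cap B(x,\rho)$ contains $x+(\rho/\diam S)(S-x)$, so its volume is at
least $c\rho^d$. Since $c\le\phi_N\le C$ on $S$ and $\Psi(t)\le Ce^{-t/2}$,
\begin{equation}\label{dom}
k_{N,x}(z)\le Ce^{-c\|z\|^d}\qquad\text{for all }x\in S,\ z\in\R^d .
\end{equation}
As $|M|\le CQ$, both $\delta^{-2}\E Q$ and $\delta^{-2}\E M$ are uniformly bounded
on $S$.

Put $k_\lambda(z)=\lambda\Psi(\lambda V_d\|z\|^d)$. This function is radial, and
$\int\|z\|^2k_\lambda(z)\dd z=C_{K,2}\lambda^{-2/d}$. At an interior point $x$ we
have $k_{N,x}\to k_{f(x)}$ pointwise, and
\[
\delta^{-2}\{v(x+\delta z)-v(x)-\delta\nabla v(x)\cdot z\}\to\tfrac12z^\top\mathrm Hv(x)z .
\]
So by \eqref{dom} and dominated convergence,
\begin{equation}\label{inner}
\delta^{-2}\E Q(x)\to C_{K,2}f(x)^{-2/d},\qquad
\delta^{-2}\E M(x)\to\frac{C_{K,2}}{2d}f(x)^{-2/d}\Delta v(x).
\end{equation}
At almost every $x\in\partial S$, the limit of $\phi_N(x+\delta z)$ is
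$f(x)\mathbf 1\{z\cdot\nu(x)<0\}$ for almost every $z$. Hence
$k_{N,x}(z)\to2k_{f(x)/2}(z)\mathbf 1\{z\cdot\nu(x)<0\}$, and
\begin{equation}\label{outer}
\delta^{-2}\E Q(x)\to C_{K,2}\,(f(x)/2)^{-2/d}.
\end{equation}
Bounded convergence in \eqref{parts} gives
\[
N^{2/d}D_N(v)\to\frac{C_{K,2}}2\Bigl\{\int_S\bigl(\tfrac1df\Delta v+\dv(f\nabla v)\bigr)f^{-2/d}
-2^{2/d}\int_{\partial S}f^{1-2/d}\partial_\nu v\Bigr\}.
\]
This equals $A(v)$, by the identity
$f^{-2/d}\dv(f\nabla v)=\dv(f^{1-2/d}\nabla v)+\frac2df^{-2/d}\nabla f\cdot\nabla v$
and the divergence theorem.
\end{proof}

\subsection{Completing the proof}

Since $f$ and $\phi_N$ are comparable, the Mecke formula and (G1) give
\begin{equation}\label{L1}
|D_N(v)|\le\frac CN\,\E\sum_{(x,y)\in E}\bigl(|v(x)|+|v(y)|\bigr)
\le\frac CN\,\E\sum_{z\in\cZ}|v(z)|\le C\int_S|v|f .
\end{equation}
Now $C_b^2$ is dense in $L^1(f)$, and $D_N\to0$ on $C_b^2$ by Lemma \ref{drift}.
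Hence $D_N(v)\to0$ for every fixed $v\in L^1(f)$. By \eqref{taylor},
\[
\frac g{\phi_N}=1+\frac{p_N\ell_N}{1+q_N\ell_N}
=1+p_N\eps_N^\top s+\eps_N^\top J\eps_N+o(\|\eps_N\|^2)\quad\text{in }L^1(f),
\]
where $J=p\,\mathrm H_\theta f(\cdot|\theta_1)/(2f)-pq\,ss^\top$ is bounded and
does not depend on $N$. The drift of each entry of $J$ tends to zero, and
\eqref{L1} bounds the drift of the remainder. Applying Lemma \ref{drift} to the
coordinates of $s$, we get
\[
D_N(g/\phi_N)=N^{-2/d}\{pA(\eps_N^\top s)+o(\|\eps_N\|)\}+o(\|\eps_N\|^2).
\]
Also by \eqref{taylor}, $\int(g-f)^2/\phi_N=\eps_N^\top I\eps_N+o(\|\eps_N\|^2)$.
So Lemma \ref{exact} yields
\begin{equation}\label{master}
\mu_N:=\frac{\E_{H_0}T-\E T}{\sigma_K\sqrt N}
=N^{1/2-2/d}\{a(\eps_N)+o(\|\eps_N\|)\}+N^{1/2}\{b(\eps_N)+o(\|\eps_N\|^2)\}.
\end{equation}
The distribution functions in Theorem \ref{clt} converge uniformly, because $\Phi$
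is continuous. Therefore
\[
\beta_N=\Phi(z_\alpha+\mu_N)+o(1).
\]

All the cases can be read off from \eqref{master}. Put $t_N=N^{1/4}\|\eps_N\|$.
The first term in \eqref{master} is $O(N^{1/4-2/d}t_N)$. Since $I$ is positive
definite, the second lies between $ct_N^2$ and $Ct_N^2$ for large $N$.

If $d\le7$, the first term is $o(t_N)$. If $d=8$, it is
$a(N^{1/4}\eps_N)+o(t_N)$. The second term is $b(N^{1/4}\eps_N)+o(t_N^2)$, and
part (a) follows.

Let $d\ge9$, so that $2/d<1/4<1/2-2/d$. The ratio of the scale
$N^{1/2}\|\eps_N\|^2$ to the scale $N^{1/2-2/d}\|\eps_N\|$ is $N^{2/d}\|\eps_N\|$.
In the first three cases of (b) this ratio tends to zero, so
$\mu_N=N^{1/2-2/d}\{a(\eps_N)+o(\|\eps_N\|)\}$. In the fourth case,
$\mu_N=N^{1/2-4/d}\{a(h)+b(h)+o(1)\}$. In the fifth, the second term dominates and
$t_N\to\infty$, so $\mu_N\to\infty$. This proves part (b). \qed

\section{Proof of Proposition \ref{vanish}}\label{app:vanish}

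Where $f=0$, Assumption \ref{ass}(a),(b) force $g=0$ for large $N$, so the ratios
above are needed only on $\{f>0\}$. Assumption \ref{ass}(c) was used only in Lemma
\ref{drift}. We show that without it, for $v\in C_b^2$,
\begin{equation}\label{claim}
N^{2/d}D_N(v)\to A(v)\ \text{ if }d\ge5,\qquad
D_N(v)=O(N^{-1/2}\log^2N)\ \text{ if }d\le4 .
\end{equation}
This is enough. Indeed, for $d\le4$ we still have $D_N\to0$ on $C_b^2$, and the
contribution of $D_N(\eps_N^\top s)$ to $\mu_N$ is still $o(t_N)$.

\emph{Two consequences of $f\ge0$.} Let $\varrho(x)$ be the distance from $x$ to
$\partial S$. Taylor's bound for $f$ at the point $x-c\varrho(x)\nabla f(x)$, with
$c$ small, gives $0\le f(x)-\frac c2\varrho(x)\|\nabla f(x)\|^2$. Hence
\begin{equation}\label{grad}
f+\|\nabla f\|\le C\sqrt{f/\varrho}\quad\text{in the interior of }S .
\end{equation}
The function $\varrho^{-1/2}$ is integrable on $S$, because by convexity
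$\{x\in S:\varrho(x)\le t\}$ has volume $O(t)$.

Next, if $x,x+2u\in S$, the bound on second differences gives
$f(x)\le2f(x+u)+C\|u\|^2$. So for $\rho\le\sqrt{f(x)}$ and small $c$, we have
$f\ge f(x)/4$ on the subset $x+c\rho(S-x)$ of $B(x,\rho)$. Let $R(x)$ be the
largest distance from $x$ to a point of $\cN(x)$, or $0$ if $L=0$. It follows that
\begin{equation}\label{tail}
\P(R(x)>\rho)\le\Psi\Bigl(N\int_{B(x,\rho)}\phi_N\Bigr)\le Ce^{-cNf(x)\rho^d}
\qquad\text{for }\rho\le\sqrt{f(x)} .
\end{equation}
In particular, \eqref{inner} and \eqref{outer} still hold where $f(x)>0$:
neighbors farther than $\sqrt{f(x)}$ contribute an exponentially small amount, and
for the others \eqref{dom} holds with $c$ depending on $x$.

Now let $\lambda=N^{-2/(d+2)}\log N$, and split the weight $f(x)$ in \eqref{D} as
$\min(f,\lambda)+(f-\lambda)_+$.

\emph{The weight $\min(f,\lambda)$.} A cube of diameter $\rho$ contains at most
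$K$ vertices with an outgoing edge longer than $\rho$. For $\rho\le\diam S$, cover
$S$ by $C\rho^{-d}$ such cubes. The Mecke formula gives
$\int_Sf\,\P(R>\rho)\le CN^{-1}\rho^{-d}$. Since $v$ is Lipschitz, this weight
contributes at most
\[
C\int_S\min(f,\lambda)\,\E R\le C\int_0^{\diam S}\min(\lambda,N^{-1}\rho^{-d})\dd\rho
\le CN^{-3/(d+2)}\log^2N .
\]
This is $o(N^{-2/d})$ for $d\ge5$, and $O(N^{-1/2}\log^2N)$ for $d\le4$.

\emph{The weight $(f-\lambda)_+$.} This weight is Lipschitz, so its contribution
is given by \eqref{parts} with $(f-\lambda)_+$ in place of $f$. Only points with
$f(x)>\lambda$ matter. At these points \eqref{tail} gives
$\P(R>\sqrt f)\le Ce^{-c(\log N)^{3/2}}$, and hence
\[
\sqrt f\;\E R^2\le CN^{-2/d}f^{1/2-2/d}\le
\begin{cases}CN^{-2/d},&d\ge5,\\ CN^{-3/(d+2)},&d\le4.\end{cases}
\]
By \eqref{grad} and $Q+|M|\le CR^2$, the volume integrands in \eqref{parts} are at
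most $C\varrho^{-1/2}$ times this bound, and the surface integrand is at most $C$
times it. This proves \eqref{claim} for $d\le4$. For $d\ge5$, dominated
convergence gives the same limit as in Lemma \ref{drift}. The final use of the
divergence theorem there is justified by applying it to $(f+\eta)^{1-2/d}\nabla v$
and letting $\eta\downarrow0$, using \eqref{grad}. \qed

\end{document}
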